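\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\CX}{\bC\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tV}{\widetilde V}
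\newcommand{\oG}{\overline\Gamma}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\title[Degenerate $SL_n$ and $Sp_{2n}$: Pl\"ucker relations and Cox rings]
{Degenerate $SL_n$ and $Sp_{2n}$: Pl\"ucker relations and Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degenerate flag varieties of types A and C have resolutions $R$ which are towers of projective lines.
In type A, Feigin identified the coordinate ring of $R$ with a sum of dual highest weight modules, and conjectured
that it is presented by certain Pl\"ucker relations. We show that this conjecture holds for $SL_n$ exactly when
$n\le 4$. We find the missing relations and obtain, in both types, a presentation of the coordinate ring, a standard
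monomial basis and a toric degeneration. We then determine the whole Cox ring of $R$ by generators and relations.
In particular, the space of sections of every line bundle on $R$ has an explicit basis of products of minors.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g=\fb\oplus\fn^-$ be one of the Lie algebras $\msl_n$, $\msp_{2n}$. Turning $\fn^-\simeq\g/\fb$ into an
abelian ideal $(\fn^-)^a$ gives the degenerate Lie algebra $\g^a$. The degenerate flag varieties of \cite{F1} are
orbit closures of the vector group $\exp(\fn^-)^a$. The complete one has a resolution $R$, called
$R_n$ in type A \cite{FF} and $SpR_{2n}$ in type C \cite{FFL}. The variety $R$ lies in a product of projective spaces,
one for each positive root. Its multi-homogeneous coordinate ring $Q=\bigoplus_\bm Q_\bm$ is therefore graded by
collections $\bm$ of non-negative integers labeled by the positive roots.

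The main theorem of Feigin's paper \cite{F2} states that in type A one has $Q\simeq\bigoplus_\bm M_\bm^*$, where
the $M_\bm$ are highest weight $\g^a$-modules. The proof introduces an ideal $J_n$ generated by explicit quadrics and
shows that the ideal $I(R_n)$ is a saturation of $J_n$. Feigin conjectured that $J_n=I(R_n)$, and asked for tableaux
describing a monomial basis of $Q$. Our first theorem settles both points and covers type C as well.

\begin{mainthm}\label{A}
The ideal $I(R)$ is generated by the quadrics \eqref{P}, together with the linear forms \eqref{L} in type C.
It has a Gr\"obner basis of degree at most two and a toric initial ideal, and each $M_\bm^*$ has a basis labeled by
standard tableaux. The equality $J_n=I(R_n)$ holds if and only if $n\le 4$.
\end{mainthm}

The ring $Q$ sees only the line bundles whose degree $\bm$ is non-negative. Our second theorem removes this restriction.
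The open orbit in $R$ is a space of staircase matrices $z$, symmetric in type C. Its complement is a union of prime
divisors, one for each positive root.

\begin{mainthm}\label{B}
The Cox ring $\bigoplus_{\cL\in\mathrm{Pic}(R)}H^0(R,\cL)$ is generated by the minors of $z$ and the equations of the
boundary divisors. Its relations are generated by homogenizations of \eqref{P}, \eqref{L} and \eqref{E}.
There is an explicit basis of $\bC[z]$, consisting of products of minors, which contains a basis of $H^0(R,\cL)$ for
every line bundle $\cL$. For $R_n$, a minimal set of generators of the Cox ring has $2^{n-1}-1+\binom n2$ elements.
\end{mainthm}

Let us indicate what was known. Equations and tableaux for the degenerate flag varieties themselves are found in
\cite{F1} (type A) and \cite{Ba} (type C). By \cite{CL}, $R_n$ is a Bott--Samelson variety. Hence the standard
monomial theory of \cite{LLM} applies to it for $\bm\ge0$, and its Cox ring is finitely generated
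\cite[Remark 4.7]{An}. These results do not give generators of the Cox ring; for a small example where
generators are computed, see \cite{MSS}.

The work closest to Theorem \ref{A} is that of Bruns and Conca \cite{BC}. They construct canonical tableaux and a
Gr\"obner basis of quadrics for the multi-Rees algebra of the ideals of maximal minors of north-east submatrices of a generic
matrix. In type A, our standard tableaux and Gr\"obner basis should be regarded as a variant of theirs. A related
straightening law is due to Taylor \cite{T}; see also \cite{FK}. The new points are the explicit relations, the answer to the
conjecture, the symplectic case and Theorem \ref{B}. Our method is to encode a minor by two lattice paths and to re-route
the paths greedily, in the spirit of planar multicommodity flows \cite{NI}. The resulting binomial relations are then lifted, as is
usual for Sagbi bases \cite[Chapter 11]{St}.

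The plan of the paper is as follows.\\
Section 1 describes $R$, its line bundles and the two rings.\\
Section 2 contains the relations, the tableaux, the precise statements and examples.\\
The proofs occupy Section 3, and Section 4 collects further remarks.

\section{Notation and main objects}
\subsection{Roots and cells.}
Put $N=n$ in type A and $N=2n$ in type C, and let
\[
\oG=\{(p,q):\ p,q\ge1,\ p+q\le N\}.
\]
Let $\Gamma=\oG$ in type A, and $\Gamma=\{(p,q)\in\oG:\ p\le q\}$ in type C. Sending the root $\alpha_{i,j}$ of
\cite{F2}, \cite{FFL} to the cell $(i,N-j)$ identifies the positive roots with $\Gamma$.

Let $z=(z_{a,b})_{(a,b)\in\oG}$ be a staircase matrix of variables. They are independent in type A and satisfy
$z_{a,b}=z_{b,a}$ in type C. The minor with row set $A$ and column set $B$ is denoted by $[A|B]$; its size is $|A|=|B|$,
and $[\emptyset|\emptyset]=1$.

\subsection{The resolution.}
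Consider a vector space with the ordered basis $e_1,\dots,e_N,g_N,\dots,g_1$. In type C it carries the symplectic form
with $\langle e_a,g_b\rangle=\delta_{a,b}$ and $\langle e_a,e_b\rangle=\langle g_a,g_b\rangle=0$. Put
\[
I_{p,q}=\{e_1,\dots,e_p,g_q,\dots,g_1\},\qquad W_{p,q}=\spa I_{p,q}.
\]
For a $p$-dimensional subspace $V_{p,q}\subset W_{p,q}$ write $\tV_{p,q}=V_{p,q}\oplus\spa(g_b:\ b>q)$. There is only
one such subspace if $p=0$ or $q=0$. The variety $R$ consists of the collections $(V_{p,q})_{(p,q)\in\oG}$ with
\[
\tV_{p-1,q}\subset\tV_{p,q}\subset\tV_{p,q-1}.
\]
In type C we also require $\tV_{q,p}=\tV_{p,q}^\perp$, so that only the cells of $\Gamma$ are needed. Renaming $e_a$ as
$w_a$ and $g_b$ as $w_{N+1-b}$ inside each $W_{p,q}$ gives the definitions of \cite{FF} and \cite{FFL}.

Choose the subspaces $V_{p,q}$, $(p,q)\in\Gamma$, in the order of increasing $p+q$. Each step is the choice of an arbitrary line in
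the plane $\tV_{p,q-1}/\tV_{p-1,q}$. Thus $R$ is a tower of $\bP^1$-bundles. The condition $\tV_{p,q}=\tV_{p-1,q-1}$ defines a
section of one of these bundles, and hence a prime divisor $D_{p,q}\subset R$. In type C we set $D_{q,p}=D_{p,q}$.
By induction along the tower, the complement of these divisors is the affine space with coordinates $z$:
\[
V_{p,q}(z)=\spa\Bigl(e_a+\sum_{b\le q}z_{a,b}g_b:\ a\le p\Bigr).
\]
The group $\exp(\fn^-)^a$ acts on this open cell by translations.

\subsection{Line bundles.}
Since the cell is an affine space, the divisors $D_\ga$, $\ga\in\Gamma$, form a basis of $\mathrm{Pic}(R)$. An integer
combination $E$ of them will be called a \emph{boundary divisor}, and we write
\[
H^0(E)=\{F\in\bC[z]:\ \mathrm{div}F+E\ge0\}=H^0(R,\cO(E)).
\]
Let $\cL_{p,q}=\det V_{p,q}^*$. For a sequence $L$ of $p$ elements of $I_{p,q}$, the Pl\"ucker coordinate $X^{(p,q)}_L$ is a
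section of $\cL_{p,q}$. It is skew-symmetric in $L$, and sets are read in increasing order.

\begin{lem}\label{div}
The divisor of $X^{(p,q)}_{e_1,\dots,e_p}$ is $E_{p,q}=\sum_{a\le p,\,b\le q}D_{a,b}$.
\end{lem}
\begin{proof}
For $(p,q)\in\Gamma$, the natural map $\tV_{p,q}/\tV_{p-1,q}\to\tV_{p,q-1}/\tV_{p-1,q-1}$ vanishes exactly along
$D_{p,q}$, to first order. Hence
\[
\cO(D_{p,q})\simeq\cL_{p,q}\otimes\cL_{p-1,q}^{-1}\otimes\cL_{p,q-1}^{-1}\otimes\cL_{p-1,q-1}.
\]
In type C one has $\cL_{q,p}\simeq\cL_{p,q}$, so the formula holds on all of $\oG$. Multiplying over a rectangle gives
$\cL_{p,q}\simeq\cO(E_{p,q})$. Our section has no zeros on the cell, so its divisor is the unique boundary divisor in this class.
\end{proof}

On the cell, $X_L^{(p,q)}$ equals $\pm[A|B]$, where $A=\{a\le p:\ e_a\notin L\}$ and $B=\{b:\ g_b\in L\}$. We write
$[A|B]_{p,q}$ for the variable $\pm X^{(p,q)}_L$ which restricts to $[A|B]$, and call $(p,q)$ its \emph{label}.
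In type C we identify
\[
[A|B]_{p,q}=[B|A]_{q,p}.
\]
For $p=q$ this discards some linear forms which obviously vanish on $R$.

\subsection{The two rings.}
Let $\CX$ be the polynomial ring in the variables $[A|B]_{p,q}$, graded by $\bZ_{\ge0}^\Gamma$. Put
$Q=\CX/I(R)=\bigoplus_\bm Q_\bm$. Restriction to the cell identifies $Q_\bm$ with the span in $\bC[z]$ of the monomials of
degree $\bm$, and
\[
Q_\bm\subset H^0(E_\bm),\qquad E_\bm=\sum_{\ga\in\Gamma}m_\ga E_\ga .
\]
In type A this inclusion is an equality by \cite{CL} and \cite{LLM}. We shall only use that, in both types, it is an equality
when all $m_\ga$ are large. This is Serre vanishing for the ideal sheaf of $R$ in the product of projective spaces.

The module $M_\bm$ is generated, under $(\fn^-)^a$, by the tensor product $v_\bm$ of the vectors $e_1\wedge\dots\wedge e_p$ in
$\bigotimes_{(p,q)\in\Gamma}(\Lambda^pW_{p,q})^{\otimes m_{p,q}}$. It is the linear span of the orbit of $v_\bm$. Hence
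$Q_\bm\simeq M_\bm^*$; in type A this is the main theorem of \cite{F2}.

Finally, introduce variables $t_\ga$, $\ga\in\Gamma$, and write $t^E=\prod t_\ga^{c_\ga}$ for $E=\sum c_\ga D_\ga$.
The Cox ring is
\[
\Cox(R)=\bigoplus_E H^0(E)\,t^E\subset\bC[z][t_\ga^{\pm1}].
\]

\section{Relations and standard monomials}
Here we formulate the results; all proofs are postponed to Section 3.

\subsection{Relations.}\label{rels}
Fix $\ga=(p,q)$ and $\ga'=(p',q')$ in $\oG$ with $p\ge p'$. Put
\[
I_0=I_\ga\cap I_{\ga'},\qquad I_+=\{g_b:\ \min(q,q')<b\le\max(q,q')\}.
\]
For $L\subset I_\ga$ and $P\subset I_{\ga'}$ with $|L|=p+k$ and $|P|=p'-k$, define
\[
\Sigma_k(L,P)=\sum_{K\subset L\cap I_0,\ |K|=k}\varepsilon(L,K)\,X^\ga_{L\setminus K}X^{\ga'}_{K,P}.
\]
Here $\varepsilon(L,K)$ is the sign of the permutation moving $K$ to the end of $L$, and $K,P$ stands for the concatenation.
The \emph{Pl\"ucker relations} are the quadrics
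\begin{equation}\label{P}
\Sigma_k(L,P),\qquad k=|L\cap I_+|+1.
\end{equation}
In type C we also need the linear forms
\begin{equation}\label{L}
\sum_{a=1}^pX^{(p,q)}_{e_a,g_a,K},\qquad p\le q,\quad K\subset I_{p,q},\quad |K|=p-2.
\end{equation}
The third family is needed only for the Cox ring. For $q\ge q'$ and $k=|L\cap I_+|$, the following identity holds on the cell:
\begin{equation}\label{E}
\Sigma_k(L,P)=(-1)^k\varepsilon(L,L\cap I_+)\,X^{(p,q')}_{L\setminus I_+}X^{(p',q)}_{L\cap I_+,P}.
\end{equation}
Every product of two variables with labels $(p,q')$ and $(p',q)$ occurs on the right, up to sign.

\subsection{Tableaux.}
To a subset $A\subset\{1,\dots,p\}$ we attach the \emph{path with bound $p$}
\[
\si(a)=\#\{x\in A:\ x>a\}-\max(a-p,0),\qquad a=0,1,2,\dots.
\]
We call $a$ the time and $\si(a)$ the height. Thus a path starts at a non-negative height, and each step either is
horizontal or descends by one. No step at a negative height is horizontal. The sum $a+\si(a)$ weakly increases and is eventually equal to the bound.

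A variable $[A|B]_{p,q}$ is the same as a pair of paths starting at the same height: the \emph{row path} of $(A,p)$ and
the \emph{column path} of $(B,q)$. These two are \emph{partners}, and the partner of $\si$ is denoted by $\bar\si$.
In type A, two paths are \emph{alike} if both are row paths or both are column paths. In type C any two paths are alike.

\begin{dfn}
Fix a total order on $\Gamma$. A \emph{tableau} of degree $\bm$ is a sequence $(x_1,\dots,x_\ell)$ of such pairs of paths whose
labels are the cells $\ga\in\Gamma$, listed in increasing order with multiplicities $m_\ga$. Put $\kappa(\si)=2c-1$ for the row path
of $x_c$ and $\kappa(\si)=2c$ for its column path. The \emph{key} of $\si$ at time $a$ is the pair $(\bar\si(a),\kappa(\si))$,
and keys are compared lexicographically. The tableau is \emph{standard} if, for alike paths $\si$ and $\tau$,
\[
\si(a)=\tau(a),\ \ \si(a-1)>\tau(a-1)\quad\Longrightarrow\quad\text{$\si$ has the larger key at time $a$}.
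\]
A \emph{standard monomial} is the product of the entries of a standard tableau.
\end{dfn}

A variable $[A|B]_{p,q}$ is \emph{tight} if $A\neq\emptyset$, $p=\max A$ and $q=\max B$. We then denote it by $\Delta_{A,B}$.
Its paths have no horizontal steps at height $0$.

\begin{dfn}
A \emph{tight tableau} is a sequence $(x_1,\dots,x_\ell)$ of pairs of paths representing tight variables of weakly decreasing sizes.
Put $\kappa(\si)=c$ for the row path of $x_c$ and $\kappa(\si)=-c$ for its column path, and define the keys as before. The tableau is
\emph{Cox-standard} if, for alike paths $\si$ and $\tau$,
\[
\si(a)=\tau(a),\ \ \si(a+1)<\tau(a+1)\quad\Longrightarrow\quad\text{$\si$ has the larger key at time $a$}.
\]
A \emph{Cox-standard monomial} is the product of the entries of such a tableau. The empty product is included.
\end{dfn}

\subsection{Coordinate ring.}
\begin{thm}\label{main}
Let $\g=\msl_n$ or $\g=\msp_{2n}$.
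\begin{enumerate}
\item The standard monomials of degree $\bm$ form a basis of $Q_\bm\simeq M_\bm^*$.
\item The ideal $I(R)$ is generated by \eqref{P} in type A, and by \eqref{P} and \eqref{L} in type C.
\item The ideal $I(R)$ has a Gr\"obner basis of degree at most two whose standard monomials are those in $(1)$. In particular, $Q$ is Koszul.
\item The ideal $I(R)$ has a toric initial ideal. That is, $Q$ degenerates flatly to a semigroup algebra generated by the Pl\"ucker coordinates.
\end{enumerate}
The same holds for the subring of $Q$ generated by the variables with labels in any given subset of $\Gamma$.
\end{thm}

Now let $\g=\msl_n$. The ideal $J_n$ of \cite[Section 2.2]{F2} is generated by exchange relations
$R^{(i_1,j_1),(i_2,j_2);k}_{L,P}$ with $i_1\ge i_2$. They come in two families, one for $j_1\ge j_2$ and one for $j_1\le j_2$.
The first family is printed with the condition $i_1\ne i_2$. We allow $i_1=i_2$ in it, which can only enlarge $J_n$.

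\begin{thm}\label{conj}
The minimal number of generators of $I(R_n)/J_n$ is
\[
\sum_{\substack{p>p'\ge1,\ q>q'\ge1\\ p+q\le n}}\binom{p+q'}{p+1}\left[\binom{p'+q}{p'-1}-\binom{p'+q'}{p'-1}\right].
\]
Hence $J_n=I(R_n)$ for $n\le4$, while $J_n$ is not prime for $n\ge5$.
\end{thm}

\begin{example}
For $n=5$ exactly one quadric is missing. In the notation of \cite{F2}, where the upper index $(i,j)$ refers to the root $\alpha_{i,j}$, it is
\[
X^{(3,3)}_{3,4,5}X^{(2,4)}_{1,2}-X^{(3,3)}_{2,3,4}X^{(2,4)}_{1,5}+X^{(3,3)}_{1,3,4}X^{(2,4)}_{2,5}.
\]
On the cell it becomes $(z_{1,2}z_{2,1}-z_{1,1}z_{2,2})-z_{1,2}z_{2,1}+z_{2,2}z_{1,1}=0$. No generator of $J_5$ of this
degree contains a variable $X_L^{(3,3)}$ with $4\in L$. For $n=6$ the number of missing quadrics is $13$.
\end{example}

\subsection{Cox ring.}
For a monomial $y\in\CX$, let $E(y)$ be the sum of the divisors $E_\ga$ over the labels $\ga$ of its factors. Let $\bC[t,\Delta]$ be the
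polynomial ring in the $t_\ga$ and the tight variables, with $\deg t_\ga=D_\ga$ and $\deg\Delta_{A,B}=E(\Delta_{A,B})$.
Sending $\Delta_{A,B}$ to $[A|B]\,t^{E(\Delta_{A,B})}$ gives a graded homomorphism $\bC[t,\Delta]\to\Cox(R)$.
Define $\phi:\CX\to\bC[t,\Delta]$ by
\[
\phi([A|B]_{p,q})=t^{E_{p,q}-E(\Delta_{A,B})}\Delta_{A,B}\quad(A\neq\emptyset),\qquad
\phi([\emptyset|\emptyset]_{p,q})=t^{E_{p,q}}.
\]
Let $J'\subset\bC[t,\Delta]$ be the ideal generated by the images under $\phi$ of \eqref{P} and, in type C, of \eqref{L}, and by the elements
\begin{equation}\label{E'}
\phi(\text{left side of \eqref{E}})-\Bigl(\prod_{p'<a\le p,\ q'<b\le q}t^{D_{a,b}}\Bigr)\,\phi(\text{right side of \eqref{E}}).
\end{equation}
These are homogeneous, since the product in brackets has degree $E_{p,q}+E_{p',q'}-E_{p,q'}-E_{p',q}$.

\begin{thm}\label{cox}
Let $\g=\msl_n$ or $\g=\msp_{2n}$.
\begin{enumerate}
\item The Cox-standard monomials form a basis of $\bC[z]$. For every boundary divisor $E$, those with $E(y)\le E$ form a basis of $H^0(E)$.
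\item One has $\Cox(R)\simeq\bC[t,\Delta]/J'$.
\item In type A, the $t_\ga$ and $\Delta_{A,B}$ form a minimal set of generators. Their number is $\binom n2+2^{n-1}-1$.
\end{enumerate}
\end{thm}

\begin{example}
The ring $\Cox(R_4)$ has $13$ generators and the single relation
\[
\Delta_{1,1}\Delta_{2,2}=t_{2,2}\,\Delta_{1,2}\Delta_{2,1}+t_{1,1}\,\Delta_{12,12}.
\]
The Cox-standard monomials are those not divisible by $\Delta_{1,1}\Delta_{2,2}$.
\end{example}

\section{Proofs}
We denote by $J\subset\CX$ the ideal generated by the relations in Theorem \ref{main}(2).

\subsection{The identities.}
\begin{lem}\label{hold}
The quadrics \eqref{P} vanish, and \eqref{E} holds, for an arbitrary matrix $z$. The forms \eqref{L} vanish for symmetric $z$.
\end{lem}
\begin{proof}
Put $\bar q=\max(q,q')$. Let $\Lambda$ be the exterior algebra on generators $x_c,x'_c$, $c\in I_{p,\bar q}$, dual to
$\Lambda^\bullet(W_{p,\bar q}\oplus W_{p,\bar q})$. Let $v_a=e_a+\sum_{b\le\bar q}z_{a,b}g_b$ in the first summand, and let $v'_a$ be its copy in the
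second. Let $\ev$ be the pairing with
\[
\Omega=v_1\wedge\dots\wedge v_p\wedge v'_1\wedge\dots\wedge v'_{p'}.
\]
If $|L|=p$ and $|P|=p'$, then $\ev(x_Lx'_P)$ is the value of the product of Pl\"ucker coordinates $X_LX_P$.

For $Y\subset I_{p,\bar q}$, let $\theta_Y$ be the derivation of $\Lambda$ which sends $x_c$ to $x'_c$ for $c\in Y$ and kills all other
generators. These derivations commute, and $\Sigma_k(L,P)$ corresponds to $\theta_{I_0}^k(x_Lx'_P)/k!$.

For $Y=I_{p,\bar q}$, the adjoint of $\theta_Y$ replaces one factor $v'_a$ by $v_a$. It kills $\Omega$, because $p'\le p$. Also, $\ev$ vanishes on all
multiples of $x'_{e_a}$ with $a>p'$. Hence $\ev\circ(\theta_{I_0}+\theta_{I_+})=0$, and so
\[
\ev\circ\,\theta_{I_0}^k=(-1)^k\ev\circ\,\theta_{I_+}^k.
\]
Apply this to $x_Lx'_P$. For $k=|L\cap I_+|+1$ we get the vanishing of \eqref{P}, and for $k=|L\cap I_+|$ we get \eqref{E}.

Finally, if $z$ is symmetric and $p\le q$, the two-form $\sum_{a\le p}x_{e_a}x_{g_a}$ vanishes on $V_{p,q}(z)$. Its product with $x_K$ gives \eqref{L}.
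\end{proof}

\subsection{Leading terms.}
Substitute $z_{a,b}=\sum_{r=1}^Nu_{r,a}u'_{r,b}$. The variables $u,u'$ are independent if the entries of $z$ are, and $u'=u$ if $z$ is symmetric.
Give $u_{r,a}$ and $u'_{r,a}$ the \emph{weight} $ra$. For $F\in\bC[z]$, let $\ini(F)$ be the part of least weight of the resulting polynomial.

Let $A=\{a_1>\dots>a_d\}$ and $B=\{b_1>\dots>b_d\}$. The Cauchy--Binet formula and the rearrangement inequality give
\[
\ini[A|B]=\prod_{r=1}^du_{r,a_r}u'_{r,b_r}.
\]
So a factor $u_{r,a}$ or $u'_{r,a}$ records a step of the row or column path from $(a-1,r)$ to $(a,r-1)$, where $r\ge1$.
For a monomial $y$ in $\CX$, we call the monomial $\ini(y)$ its \emph{leading term}, and the weight of $\ini(y)$ its weight.
The variables $t_\ga$ have weight $0$. The following observation will be used often.

\begin{itemize}
\item[$(*)$] Monomials with distinct leading terms are linearly independent in $\bC[z]$. If $F=\sum c_yy$ is a combination of such monomials with all
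$c_y\ne0$, then $\ini(F)$ is the sum of $c_y\ini(y)$ over the $y$ of least weight.
\end{itemize}

\begin{lem}\label{small}
\textup{(a)} Let $z$ have independent entries and let $\ga,\ga'$ be as in \S\ref{rels}. Let $U$ be the vector space whose basis consists of the formal
products $X^\ga_L\otimes X^{\ga'}_P$. Then the relations \eqref{P}, read in $U$, form a basis of the kernel of $U\to\bC[z]$. The rank of this map is the
number of distinct leading terms of the basis vectors.

\textup{(b)} Let $z$ be symmetric and let $\ga=(p,q)$ with $p\le q$. The same statements hold for the space $U$ with the formal basis $X^\ga_L$
and the relations \eqref{L}.
\end{lem}
\begin{proof}
By $(*)$, the rank is at least the number of leading terms. So it suffices to show that the relations are linearly independent, and that the quotient of $U$ by
them has dimension at most that number.

(a) Write a basis vector as $\pm[A|B]\otimes[A'|B']$. Split the basis into classes according to the multiset union of $L$ and $P$, or equivalently the multiset unions of
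$A,A'$ and of $B,B'$. The class is determined by the leading term, and each relation involves only one class. So we may fix a class.
The numbers
\[
\la=\#\{a\in A:\ a>p'\},\qquad\mu=|L\cap I_+|,\qquad\mu'=|P\cap I_+|
\]
are constant on it, and $\mu\mu'=0$. Call an element of $I_0$ \emph{free} if it lies in exactly one of $L,P$. Let $\ell$ be the number of free
elements, and put $\nu(x)=\binom{\ell}{(\ell+x)/2}$.

Distribute the free elements between $L$ and $P$ in all possible ways. The resulting monomials $x_Lx'_P$ span the $\msl_2$-module
$(\bC^2)^{\otimes\ell}\subset\Lambda$, on which $\theta_{I_0}$ is the lowering operator. The condition $|L|=p$ says that our class is a basis of the
$\msl_2$-weight space of weight $\la-\mu+\mu'$. The relations are the images, under $\theta_{I_0}^{\mu+1}/(\mu+1)!$, of the basis vectors of $\msl_2$-weight
$\la+\mu+\mu'+2$. Since $|\la-\mu+\mu'|\le\la+\mu+\mu'+2$, this map is injective. Its cokernel has dimension
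\begin{equation}\label{dim}
\nu(\la-\mu+\mu')-\nu(\la+\mu+\mu'+2).
\end{equation}

To count leading terms, write down the differences
\begin{align*}
&\#\{a\in A:\ a>x\}-\#\{a\in A':\ a>x\},&&x=p',\dots,1,0,\\
&\#\{b\in B:\ b>x\}-\#\{b\in B':\ b>x\},&&x=0,1,\dots,\min(q,q').
\end{align*}
The two lists agree at $x=0$, and their concatenation changes, by $\pm1$, exactly at the free elements. This is a bijection between the class and the set of
walks with $\ell$ steps $\pm1$ from $\la$ to $\mu-\mu'$.

The leading term determines each unordered pair of numbers whose difference we took. Hence it determines the absolute value of the walk.
If $\mu'=0$, the possible absolute values are all non-negative walks from $\la$ to $\mu$. If $\mu'>0$, they are the non-negative walks from
$\la$ to $\mu'$ which visit $0$. By the reflection principle, in both cases their number is \eqref{dim}.

(b) Fix the multiset union of $A$ and $B$. Let $\la=\#\{b\in B:\ b>p\}$, and let $\ell$ be the number of $a\le p$ lying in exactly one of $A,B$.
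For such $a$, the set $L$ contains both or neither of $e_a,g_a$. These choices span $(\bC^2)^{\otimes\ell}$, and multiplication by
$\sum_{a\le p}x_{e_a}x_{g_a}$ is the raising operator. The class is a basis of the space of $\msl_2$-weight $-\la$, and the relations are the images of the
basis vectors of $\msl_2$-weight $-\la-2$. They are independent, and the quotient has dimension $\nu(\la)-\nu(\la+2)$.

The differences $\#\{b\in B:\ b>x\}-\#\{a\in A:\ a>x\}$, $x=p,\dots,0$, give an arbitrary walk from $\la$ to $0$. The leading term determines its
absolute value, and there are $\nu(\la)-\nu(\la+2)$ possible absolute values.
\end{proof}

\begin{cor}\label{higher}
In either case, suppose that the image of $F\in U$ contains only monomials in $u,u'$ of weight greater than $w$. Then, modulo the relations, $F$ is a
combination of basis vectors of weight greater than $w$.
\end{cor}
\begin{proof}
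Choose one basis vector for each leading term. By Lemma \ref{small} they form a basis of $U$ modulo the relations. Now apply $(*)$.
\end{proof}

\subsection{Straightening.}
If two alike paths pass through the same point, we can cut them there and exchange the initial parts, or the tails. If they have two common points, we can exchange the
parts in between. The results are again paths. The multiset of steps is unchanged, and hence so is the leading term. Tight paths remain tight.
A \emph{move} is one of the following operations, after which partners must still start at the same height.
\begin{itemize}
\item[(M1)] In type C, an exchange between the two paths of one variable.
\item[(M2)] An exchange between alike paths $\si,\tau$ of two variables, possibly with an exchange between $\bar\si,\bar\tau$, which keeps the unordered pair of labels.
\item[(M3)] An exchange between alike paths $\si,\tau$ of two variables which replaces labels $(p,q),(p',q')$, where $p\ge p'$ and $q\ge q'$, by $(p,q'),(p',q)$.
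\end{itemize}
In type C, before (M2) or (M3) we transpose one variable if necessary, so that $\si$ and $\tau$ are both row paths or both column paths. These two moves then preserve the leading
term even for a matrix with independent entries. No move increases $E(y)$.

\begin{lem}\label{lift}
Let a move transform $y$ into $y'$.

\textup{(a)} For \textup{(M1)} and \textup{(M2)}, the difference $y-y'$ is congruent modulo $J$ to a combination of monomials of the same degree and larger weight.

\textup{(b)} If $y$ is a product of tight variables, then for any move the same holds for $y-t^{E(y)-E(y')}y'$ modulo $J'$.
\end{lem}
\begin{proof}
We may discard the factors not involved in the move. Part (a) is Corollary \ref{higher} applied to $y-y'$. Applying $\phi$ gives (b) for (M1) and (M2).

For (M3), let $U$ be attached to the labels $(p,q),(p',q')$ of $y$. The identity \eqref{E} provides an element $Y=\pm\Sigma_k(L,P)\in U$ with the same image as $y'$.
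By \eqref{E'}, we have $\phi(Y)\equiv t^{E(y)-E(y')}y'$ modulo $J'$. Apply Corollary \ref{higher} to $y-Y$, and then apply $\phi$.
\end{proof}

\begin{prop}\label{str}
\textup{(a)} A standard tableau is determined by its degree and leading term. Every tableau can be made standard by moves \textup{(M1)} and \textup{(M2)}.

\textup{(b)} A Cox-standard tableau is determined by its leading term. Every tight tableau can be made Cox-standard by moves.
\end{prop}
\begin{proof}
(a) The degree fixes the heights of all paths at time $N$. Suppose the heights at time $a$ are known. Consider the mutually alike paths through a point $(a,h)$.
If $h<0$, all of them come from $(a-1,h+1)$. If $h\ge0$, the number coming from there is read off from the leading term, and standardness says that they are the ones with the largest keys.
So the heights at time $a-1$ are known. This proves uniqueness.

Let $\rk_a(\si)$ be the position of the key of $\si$ in the increasing list of all keys at time $a$. Put
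\[
\Pi_a=\sum_\si\rk_a(\si)\bigl(\si(a-1)-\si(a)\bigr),\qquad\Pi=(\Pi_N,\dots,\Pi_1),
\]
and order these vectors lexicographically. It suffices to find, for a non-standard tableau, a move which increases $\Pi$.

Let $\si,\tau$ violate standardness at time $a$. Our move will keep all heights at times $\ge a$, and hence all labels, the keys at time $a$, and all $\Pi_{a'}$ with $a'>a$.
It will interchange the steps of $\si$ and $\tau$ from time $a-1$ to time $a$, which increases $\Pi_a$. If $\tau=\bar\si$, exchange the two paths on $[0,a]$.

Otherwise put $f=\si-\tau$ and $\bar f=\bar\si-\bar\tau$. These functions change by at most one at each step, and
\[
f(0)=\bar f(0),\qquad f(a)=0,\qquad f(a-1)=1,\qquad\bar f(a)\le0.
\]
If $f(b)=0$ for some $b<a$, exchange $\si,\tau$ on $[b,a]$. If not, then $\bar f(0)=f(0)>0$, so $\bar f$ has a first zero $b\le a$. Exchange $\si,\tau$ on $[0,a]$, and
$\bar\si,\bar\tau$ on $[0,b]$.

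The second exchange affects $\Pi_a$ only if $b=a$. In that case $\bar f(a-1)=1$. Also, the keys of $\si,\tau$ are then compared by $\kappa$, so $\si$ belongs to an earlier entry
than $\tau$. Hence $\bar\si$ has a smaller key than $\bar\tau$, and the second exchange increases $\Pi_a$ too.

(b) The leading term determines the number of entries of each size, and hence the heights at time $0$. It also determines how many of the mutually alike paths
descend from each point of positive height. From the other points all paths descend. Uniqueness follows as in (a), with time now increasing.

Put $\Pi'_a=\sum_\si\rk_a(\si)(\si(a)-\si(a+1))$. We shall increase $(\Pi'_0,\dots,\Pi'_N)$ lexicographically. Let $\si,\tau$ violate the condition at time $a$. The move will keep
all heights at times $\le a$, and will interchange the next steps of $\si$ and $\tau$. If $\tau=\bar\si$, exchange the tails from time $a$.

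Otherwise define $f,\bar f$ as above. Now $f(a)=0$, $f(a+1)=-1$ and $\bar f(a)\le0$. The eventual values $f(\infty)$ and $\bar f(\infty)$ are the differences of the bounds.
If $f(b)=0$ for some $b>a$, exchange $\si,\tau$ on $[a,b]$; this is (M2). If not, then $f(\infty)<0$, and there are two cases.
\begin{itemize}
\item If $\bar f(\infty)\le0$, exchange the tails of $\si,\tau$ from time $a$. This is (M3).
\item If $\bar f(\infty)>0$, then $\bar f$ has a last zero $b\ge a$. Exchange the tails of $\si,\tau$ from time $a$, and those of $\bar\si,\bar\tau$ from time $b$. The two labels are
interchanged, so this is (M2).
\end{itemize}
In the last case the second exchange affects $\Pi'_a$ only if $b=a$. Then $\bar f(a+1)=1$ and $\kappa(\si)<\kappa(\tau)$. It follows that $\kappa(\bar\si)>\kappa(\bar\tau)$,
so the second exchange increases $\Pi'_a$ too.
\end{proof}

\subsection{The coordinate ring.}
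\begin{proof}[Proof of Theorem \ref{main}]
For a monomial $y$, let $y^*$ be the standard monomial with the same degree and leading term. By Proposition \ref{str}(a) and Lemma \ref{lift}(a),
\begin{equation}\label{straight}
y-y^*+(\text{monomials of the same degree and larger weight})\in J.
\end{equation}
By descending induction on the weight, the standard monomials span $\CX/J$. By $(*)$, those of a given degree are linearly independent in $\bC[z]$. Since $J\subset I(R)$ by Lemma \ref{hold},
this proves (1) and (2).

For (3), let $\Pi(y)$ be the maximum of $\Pi$ over all tableaux with product $y$, and call a tableau attaining it optimal. The keys in a subtableau are ordered as in the whole tableau.
So the moves which straighten a subtableau increase $\Pi$ for the whole tableau. This has two consequences.

First, replacing a non-standard factor $y_0$ of $y$ by $y_0^*$ increases $\Pi(y)$. Second, a non-standard monomial has a non-standard factor of degree at most two. Indeed, its optimal tableau
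contains a non-standard subtableau with at most two entries. By optimality, straightening this subtableau changes its product. So that product is not standard, by the uniqueness in Proposition \ref{str}(a).

Consider the binomials $y_0-y_0^*$, where $y_0$ is non-standard of degree at most two, and mark the term $y_0$. By the first consequence, reduction modulo these binomials always terminates.
By \cite[Theorem 3.12]{St}, a finite set of marked polynomials with this property has its marked terms as leading terms for some term order $\prec$.

Now order the monomials by total degree, then by decreasing weight, and then by $\prec$. The element \eqref{straight} for $y=y_0$ has leading monomial $y_0$. By the second consequence and by (1), these elements form
a Gr\"obner basis of $I(R)$. Eliminating the non-standard variables leaves a quadratic Gr\"obner basis, so $Q$ is Koszul.

The binomials $y_0-y_0^*$ reduce every $y$ to $y^*$. Hence they generate the toric ideal spanned by the differences of monomials with equal degrees and leading terms. By \eqref{straight}, this ideal is contained in the ideal
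of least weight forms of $I(R)$. By (1) the two ideals have the same Hilbert function, so they coincide. This proves (4).

The last assertion holds because no step of the proof changes the degree $\bm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
Let $\ga=(i_1,n-j_1)$ and $\ga'=(i_2,n-j_2)$. Take a relation \eqref{P} with $L\cap I_+=\emptyset$, so that $k=1$. It is non-zero by Lemma \ref{small}, so we can choose $c\in(L\cap I_0)\setminus P$.
Up to sign, the relation equals $X^\ga_{L\setminus c}X^{\ga'}_{c,P}$ minus the sum of all products obtained by interchanging $c$ with an element of $(L\setminus c)\cap I_0$.
This is the generator $R^{(i_1,j_1),(i_2,j_2);1}_{L\setminus c,(c,P)}$ of $J_n$.

If $q\le q'$, every $L\subset I_\ga$ avoids $I_+$. If $p=p'$, we may order the two cells so that $q\le q'$. By Lemma \ref{small}(a), the ideals $J_n$ and $I(R_n)$ therefore agree in every quadratic degree, except possibly
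when $p>p'$ and $q>q'$.

In that degree the generators of $J_n$ belong to the second family of \cite{F2}. By its definition, no index from $\{j_1+1,\dots,j_2\}$, that is, from $I_+$, occurs in them.
On the other hand, the relations \eqref{P} form a basis of $I(R_n)$ in this degree, and every term of $\Sigma_k(L,P)$ contains all the indices in $L\cap I_+$. So the relations with $L\cap I_+\ne\emptyset$ form a basis of the quotient.

Such a relation is given by the set $L\setminus I_+\subset I_{p,q'}$, of size $p+1$, and the set $(L\cap I_+)\cup P\subset I_{p',q}$, which has size $p'-1$ and meets $I_+$. Since both ideals are generated by quadrics,
this gives the formula. A summand is non-zero exactly when $p'\ge2$. This forces $p\ge3$ and $q\ge2$, which is possible exactly when $n\ge5$.

By \cite{F2}, the ideal $I(R_n)$ is the saturation of $J_n$ with respect to a product of variables. So $J_n$ is prime only if it equals $I(R_n)$.
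\end{proof}

\subsection{The Cox ring.}
Fix $\delta=(k,l)\in\Gamma$. We assume that $k\le l$; in type A the other case is symmetric. Put
\[
\Delta=\Delta_{\{1,\dots,k\},\{l-k+1,\dots,l\}}.
\]
This variable has label $\delta$. Its row path is $\rho(a)=k-a$ and its column path is $\rho'(a)=\min(k,l-a)$. Write $\chi(\cdot)$ for the indicator of a condition, and put
\[
d(p,q)=\begin{cases}
\chi(p\ge k)\chi(q\ge l)+\chi(p\ge l)\chi(q\ge k)&\text{in type C with $k<l$},\\
\chi(p\ge k)\chi(q\ge l)&\text{otherwise}.
\end{cases}
\]
For a monomial $y$, let $d(y)$ be the sum of $d$ over its labels. This is the coefficient of $D_\delta$ in $E(y)$.

In the next lemma we allow all labels with $p,q\le N$. Proposition \ref{str}(b) is purely combinatorial and remains valid for them, and no move increases $d$.

\begin{lem}\label{remove}
Let $y$ be Cox-standard, and let $y'$ be any monomial with $\ini(y')=\ini(y\Delta^c)$, where $c\ge0$. Then $d(y')\ge d(y)+c$.
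\end{lem}
\begin{proof}
Lowering the bounds and deleting the empty minors does not increase $d$. So we may assume that $y'$ is tight. For $c=0$ the claim is then Proposition \ref{str}(b).

Let $c>0$. We shall make $y'$ divisible by $\Delta$, using exchanges which do not increase $d$. Since $d(\Delta)=1$, induction then finishes the proof.

For a tight monomial, the leading term determines the starting points and the number of paths descending from each point. Hence it determines the whole multiset of steps in each class of alike paths.
Thus $y'$ has a factor $x$ of size $k$, and the steps of $y'$ include those of $\rho$ and $\rho'$, counted with multiplicity.

We first make the column path of $x$ equal to $\rho'$. At the first point where it leaves $\rho'$, some alike path $\pi$ makes the required step. Exchange their tails. If $\pi$ is the row path of $x$, then $d$ does not change.
Otherwise there are two cases.
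\begin{itemize}
\item The point $(a,h)$ satisfies $a+h=l$. Then both paths have bounds at least $l$, and $d$ does not change.
\item The point has height $k$. Then both variables have size at least $k$, so all four bounds are at least $k$. For such labels $d(p,q)$ equals $\chi(p\ge l)+\chi(q\ge l)$ in type C with $k<l$, and $\chi(q\ge l)$ otherwise.
So the total does not change.
\end{itemize}
Repeat this until the column path is $\rho'$.

Next we make the row path $\si$ of $x$ equal to $\rho$. At the first point where it leaves $\rho$, the path $\si$ makes a horizontal step, while some alike path $\pi$, other than the column path of $x$, descends.
If $\si$ and $\pi$ meet again, exchange the parts in between; this keeps all labels.

Otherwise the bound of $\pi$ is smaller than that of $\si$, and we exchange the tails. Both bounds are at least $k$, because the point lies on $\rho$. So $d$ can change only in type C with $k<l$, and only if the bound of $\pi$ is
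less than $l$ while that of $\si$ is not. In that case $d(x)$ drops by one, and the contribution of the other variable grows by at most one. Repeat this until $x=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cox}]
The graded pieces of $\bC[t,\Delta]$ are finite-dimensional. We use Proposition \ref{str}(b), Lemma \ref{lift}(b) and descending induction on the weight. They show that $\bC[t,\Delta]/J'$ is spanned in degree $E$ by the elements
$t^{E-E(y)}y$, where $y$ is Cox-standard and $E(y)\le E$.

By Lemma \ref{hold}, the ideal $J'$ maps to zero in $\Cox(R)$. By $(*)$, the Cox-standard monomials are linearly independent in $\bC[z]$. So $\bC[t,\Delta]/J'\to\Cox(R)$ is injective. Setting all $t_\ga=1$, we also see that
the Cox-standard monomials form a basis of $\bC[z]$.

To prove (1) and (2), it remains to show that every $y$ in the expansion of an element $F\in H^0(E)$ satisfies $E(y)\le E$. It suffices to do this for one $y$ of least weight. Indeed, then $y\in H^0(E)$, so we can subtract
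that term and use induction on the number of terms.

Fix $\delta\in\Gamma$, and let $e$ be the coefficient of $D_\delta$ in $E$. Choose $m_0\ge0$ such that $Q_\bm=H^0(E_\bm)$ whenever all $m_\ga\ge m_0$.
The divisor $E_{p,q}-D_{p,q}$ involves only cells $(a,b)$ with $a+b<p+q$. So we can choose integers $m_\ga$, in the order of decreasing $p+q$, such that
\begin{itemize}
\item $m_\ga\ge m_0$ for all $\ga\ne\delta$;
\item the divisor $\sum m_\ga E_\ga-E$ is effective and does not contain $D_\delta$.
\end{itemize}
Choose $c\ge0$ with $m_\delta+c\ge m_0$, and let $\bm'$ be obtained from $\bm$ by adding $c$ to $m_\delta$. Then
\[
F\Delta^c\in H^0(E+cE_\delta)\subset H^0(E_{\bm'})=Q_{\bm'}.
\]
By $(*)$, the monomial $\ini(y\Delta^c)$ occurs in $\ini(F\Delta^c)$. By Theorem \ref{main}(1) and $(*)$, it is therefore the leading term of a monomial $y'$ of degree $\bm'$. We have $d(y')=e+c$, so Lemma \ref{remove} gives
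$d(y)\le e$. Since $\delta$ was arbitrary, $E(y)\le E$.

For (3), note that $\phi$ sends each variable to a non-constant monomial. So in type A the generators of $J'$ have no constant or linear terms, and the generating set is minimal. There are $\binom{p+q-2}{p-1}$ tight variables with label $(p,q)$.
Summing over $p+q\le n$ gives $2^{n-1}-1$.
\end{proof}

\section{Further remarks}
\begin{rem}
All our leading terms have coefficient $1$. By $(*)$ and induction on the weight, the expansion of an integer polynomial in standard or Cox-standard monomials has integer coefficients. Hence parts (1), (3) and (4) of
Theorem \ref{main} hold over any field for the algebra generated by the minors. Part (2) uses the representation theory of $\msl_2$ in characteristic zero. We have not determined which relations must be added to \eqref{P} and \eqref{L}
in small characteristic.
\end{rem}

\begin{rem}
Each non-zero space $H^0(E)\subset\bC[z]$ is invariant under translations, so its dual is a cyclic $(\fn^-)^a$-module. Theorem \ref{cox} thus describes a family of cyclic modules labeled by all effective boundary divisors, and gives
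a basis of the dual of each. It would be interesting to know whether the Cox-standard monomials also govern the higher cohomology of line bundles on $R$, and whether the method extends to skew-symmetric matrices.
\end{rem}

\end{document}
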